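\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\gloc}{g_{\mathrm{loc}}}
\newcommand{\gglob}{g_{\mathrm{glob}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Square functions associated to general heat kernels]{Square functions associated to Schr\"odinger operators and to general heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
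We show that the Poisson square function of any symmetric sub-Markovian heat kernel on a nonatomic measure space detects the martingale cotype of a Banach space. Its $BMO$, weak type $(1,1)$ and $H^1$ norms are comparable to the martingale cotype constant, with absolute constants. For Schr\"odinger operators $-\Delta+V$ this removes the reverse H\"older condition from a theorem of Abu-Falahah, Stinga and Torrea, and gives bounds independent of the dimension and of the potential. It also proves the converse implication conjectured by Q.~Xu for Schr\"odinger semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\L=-\Delta+V$ in $\Real^d$, $d\geq1$, where we only assume that $0\leq V\in L^1_{\mathrm{loc}}(\Real^d)$. More generally, let $(\Omega,\mu)$ be a nonzero $\sigma$-finite measure space with $L^2(\Omega)$ separable, and let $\L$ be a nonnegative self-adjoint operator on $L^2(\Omega)$. Our standing hypotheses are that \emph{$\mu$ has no atoms} and that
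\begin{equation}\label{H}
\T_sf(x):=e^{-s\L}f(x)=\int_\Omega k_s(x,y)f(y)\,d\mu(y),\qquad k_s\geq0,\quad\int_\Omega k_s(x,y)\,d\mu(y)\leq1,
\end{equation}
for some jointly measurable kernel. We ask for no metric, and for no size or regularity estimate on $k_s$. Examples include weighted Laplacians on Riemannian manifolds, and the operators $-\operatorname{div}(a\nabla)+V$ with Dirichlet conditions on any open subset of $\Real^d$, where $a$ is real, symmetric, locally bounded and locally uniformly elliptic.

Write $\P_t=e^{-t\sqrt{\L}}$. Given a Banach space $X\neq\set{0}$ and $2\leq q<\infty$, put $E=L^q_X((0,\infty),\frac{dt}{t})$ and
\begin{equation}\label{defg}
g^{\L,q}f(x)=\norm{t\partial_t\P_tf(x)}_E=\left(\int_0^\infty\norm{t\partial_t\P_tf(x)}_X^q\,\frac{dt}{t}\right)^{1/q},\qquad x\in\Omega.
\end{equation}
Let $G_nf(x)\in E$ be the truncation $t\mapsto\chi_{(1/n,n)}(t)\,t\partial_t\P_tf(x)$, and let $\M=\M_q(X)\in[1,\infty]$ be the martingale cotype $q$ constant of $X$. Our main result is the following.

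\medskip

\noindent\textbf{Theorem A.}
{\itshape For every $\L$, $X$ and $q$ as above, these seven conditions are equivalent.
\begin{enumerate}[(i)]
\item $X$ can be renormed so as to be $q$-uniformly convex.
\item The operators $G_n:BMO_{\L,X}\to BMO_{\L,E}$ are bounded uniformly in $n$.
\item $g^{\L,q}:L^p_X(\Omega)\to L^p(\Omega)$ is bounded for some, equivalently for every, $p\in(1,\infty)$.
\item $g^{\L,q}:L^1_X(\Omega)\to L^{1,\infty}(\Omega)$ is bounded.
\item $g^{\L,q}:H^1_{\L,X}\to L^1(\Omega)$ is bounded.
\item $g^{\L,q}f$ is finite almost everywhere whenever $f\in L^1_X(\Omega)$.
\item There is a set $A$, $0<\mu(A)<\infty$, such that for every $f\in L^\infty_X(\Omega)$ vanishing off $A$, the function $g^{\L,q}f$ is finite on a subset of $A$ of positive measure.
\end{enumerate}
Moreover, there is an absolute constant $C$ such that the best bounds in (ii), (iv) and (v) lie between $C^{-1}\M$ and $C\M$. The best bound in (iii) lies between $C^{-1}\M$ and $C\max(p^{1/q},p')\M$.}

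\medskip

Characterizations of this kind began with the Poisson semigroup of the circle \cite{Xu98}, followed by the Laplacian and the Ornstein--Uhlenbeck operator \cite{MTX}. Abu-Falahah, Stinga and Torrea \cite{AST} proved the equivalence of (i)--(vi), with a scalar form of (ii), for $-\Delta+V$ when $d\geq3$ and $V$ satisfies a reverse H\"older inequality of order greater than $d/2$. Their constants depend on $d$ and $V$. Remark \ref{RH} shows that Theorem A contains their theorem.

Later Xu \cite{Xu} proved (i)$\implies$(iii), with the upper bound stated above, for all semigroups of regular contractions. That implication is his, and we use it as a tool. He conjectured the converse for Schr\"odinger semigroups \cite[Conjecture A.4]{Xu}. Hong, Xu and Zhang \cite{HXZ} gave a partial answer, for conservative semigroups on $\Real^d$ whose kernels satisfy size and H\"older estimates. Theorem A gives the converse for every heat kernel \eqref{H}, and derives it from the much weaker condition (vii).

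At $p=1$, Li, Li and Li \cite{LLL} recently found a universal weak type bound for scalar functions on complete manifolds. Their square function includes the spatial gradient, which we do not consider. Following the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, Ba\~nuelos, Hormozi and Volberg \cite{BHV} obtained a general weak type principle for Hilbert-valued functions, in which a vector potential is dominated by a scalar one. He \cite{He} has a related decomposition in uniformly smooth spaces. Our proof of (iv) follows the same strategy as \cite{BHV}, with a decomposition that works in every Banach space. It needs neither symmetry nor a kernel, see Theorem \ref{weak}.

\medskip

\textbf{Description of the method.} \textit{For the upper bounds we cut the square function at time $2r$. On a function $u-\P_ru$, the part $t>2r$ is dominated pointwise by $\P_r\norm{u}_X$, and the filling scheme of ergodic theory puts every integrable function in this form up to a bounded term. The part $t<2r$ obeys weighted $L^2$ estimates. For the lower bounds we construct, on any set of finite measure, signs $\sigma$ that are almost invisible at large times but for which $\P_t\sigma$ changes by a definite amount between some time $t$ and $2t$. They come from a spectral argument and a variational problem. With these signs any dyadic martingale can be copied into $\Omega$ in such a way that $g^{\L,q}$ sees its increments.}

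\medskip

Dyadic conditional expectations are approximated by a general semigroup in \cite{CHMNW}, in order to compute norms of maximal operators. For square functions such an approximation is not enough, because an increment spread over many dyadic time intervals contributes almost nothing to \eqref{defg}. Lemmas \ref{spectral}--\ref{signs} deal with this point.

The letter $C$ stands for absolute constants, except in Remark \ref{RH}. We abbreviate $g=g^{\L,q}$ and write $\norm{\cdot}_p$ for the norm of $L^p$ or $L^p_X$. Scalar functions are real. Section \ref{pre} contains the definitions and the known results that we use. The estimates and constructions just described are carried out in Section \ref{technical}, and they are assembled in Section \ref{proof}.

\section{Preliminaries}\label{pre}

The Poisson semigroup is given by subordination:
\begin{equation}\label{sub}
\P_tf=\int_0^\infty\eta_t(s)\,\T_sf\,ds,\qquad\eta_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)}.
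\end{equation}
Its kernel is denoted by $p_t(x,y)$. If $\T_s$ is replaced in \eqref{sub} by another semigroup $S_s$, the resulting square function is denoted by $g^S$. We always use jointly measurable versions of $S_sf(x)$.

\begin{lem}\label{eta}
Let $r,s,t>0$.
\begin{itemize}
\item[(a)] $\abs{t\partial_t\eta_t(s)}+\abs{t^2\partial_t^2\eta_t(s)}\leq C\eta_{t/2}(s)\leq Cts^{-3/2}$, and $\eta_t\leq(t/r)\eta_r$ if $t\geq r$.
\item[(b)] $\norm{t\partial_t(\eta_t-\eta_{t+r})(s)}_{L^q((2r,\infty),\frac{dt}{t})}\leq C\eta_r(s)$.
\item[(c)] $\eta_r(u-s)\leq e^{3s/r^2}\eta_r(u)$ for $u>s$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{sub} and the identities $t\partial_t\eta_t=(1-\frac{t^2}{2s})\eta_t$ and $\partial_t^2\eta_t=(\frac{t^2}{4s^2}-\frac{3}{2s})\eta_t$. The second identity also gives $\abs{\partial_t^2\eta_t(s)}\leq Cts^{-5/2}e^{-t^2/(8s)}$. Hence, for $t\geq2r$,
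$$\abs{t\partial_t(\eta_t-\eta_{t+r})(s)}\leq Crt^2s^{-5/2}e^{-t^2/(8s)}\leq C\eta_r(s)\,\frac{t^2}{s}\,e^{-t^2/(16s)},$$
which implies (b). For (c), note that $-\partial_u\log\eta_r(u)=\frac{3}{2u}-\frac{r^2}{4u^2}\leq\frac{9}{4r^2}$.
\end{proof}

Since $\Omega$ has no balls, we take averages with a semigroup. Fix any symmetric semigroup $T_s$ as in \eqref{H} whose kernel is at least $k_s$, and let $P_t$ be its Poisson semigroup. The choice $T_s=\T_s$ is always possible. For Schr\"odinger operators the natural choice is $T_s=e^{s\Delta}$. Theorem A holds for every choice.

A strongly measurable $f:\Omega\to X$ is \emph{admissible} if $P_t\norm{f}_X<\infty$ a.e. for each $t>0$. By Lemma \ref{eta}(a), for such $f$ we may differentiate \eqref{sub} twice under the integral sign, for all $t$ and all $x$ outside one null set. In the spirit of \cite{DY,JM}, $BMO_{\L,X}$ consists of the admissible $f$ for which the seminorm
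$$\norm{f}_{BMO_{\L,X}}=\sup_{r>0}\norm{P_r\big(\norm{f-\P_rf}_X^2\big)}_\infty^{1/2}$$
is finite. A \emph{molecule} is a function $b-\P_rb$, where $r>0$ and $\norm{b}_X\leq P_r\phi$ for some $\phi\geq0$ with $\norm{\phi}_1\leq1$. The space $H^1_{\L,X}$ consists of the sums $\sum_j\lambda_ja_j$ with molecules $a_j$ and $\sum_j\abs{\lambda_j}<\infty$. Its norm is the infimum of $\sum_j\abs{\lambda_j}$.

The constant $\M=\M_q(X)$ is the least one such that
\begin{equation}\label{cotype}
\sum_{k=1}^N\E\norm{F_k-F_{k-1}}_X^q\leq\M^q\,\E\norm{F_N}_X^q
\end{equation}
for all finite $X$-valued martingales in $L^q$. By Pisier's theorem \cite{Pisier}, condition (i) is equivalent to $\M<\infty$. In particular $\M_q(\Real)<\infty$.

\begin{thm}[see Theorem 1.2 in \cite{Xu}]\label{XuThm}
Let $1<p<\infty$ and let $S_s$ be a strongly continuous semigroup of positive contractions on the $L^p$ space of a $\sigma$-finite measure. If $\M<\infty$, then
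$$\norm{g^Sf}_p\leq C\max(p^{1/q},p')\,\M\norm{f}_p,\qquad f\in L^p_X.$$
\end{thm}

\begin{lem}[see \cite{Stein,Cowling}]\label{maximal}
If $f\in L^2(\Omega)$, then $\norm{\sup_{t>0}\abs{\P_tf}}_2\leq C\norm{f}_2$, and $\P_tf\to f$ a.e. as $t\to0$.
\end{lem}

\begin{lem}\label{compact}
Suppose that $\mu(A)<\infty$, $\abs{\psi_n}\leq\chi_A$ and $\psi_n\to\psi$ weakly in $L^2$. Then $\P_t\psi_n\to\P_t\psi$ in the norm of $L^2$, for each $t>0$.
\end{lem}

\begin{proof}
The sequence also converges weak$^*$ in $L^\infty$, and $p_t(x,\cdot)\in L^1$. So $\P_t\psi_n\to\P_t\psi$ pointwise, with the majorant $\P_t\chi_A\in L^2$.
\end{proof}

Finally, we set $D_t=\P_t-\P_{2t}$. This operator is positive semidefinite on $L^2$ and has norm at most $2$ on $L^\infty$. By H\"older's inequality,
\begin{equation}\label{step}
\norm{D_tf(x)}_X^q\leq\int_t^{2t}\norm{s\partial_s\P_sf(x)}_X^q\,\frac{ds}{s}.
\end{equation}

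\section{Technical Lemmas}\label{technical}

We begin with the upper bounds. Given $r>0$, let $\gloc$ and $\gglob$ be obtained by restricting the integral in \eqref{defg} to $t\leq2r$ and to $t>2r$, respectively.

\begin{lem}\label{glob}
Let $X$ be any Banach space, let $f$ be admissible and let $r>0$. Then, almost everywhere,
\begin{itemize}
\item[(a)] $\gglob(f-\P_rf)\leq C\,\P_r\norm{f}_X$;
\item[(b)] $\gglob(f-\P_rf)\leq C\norm{f}_{BMO_{\L,X}}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $t\partial_t\P_t(f-\P_rf)=\int_0^\infty t\partial_t(\eta_t-\eta_{t+r})(s)\,\T_sf\,ds$. Minkowski's inequality and Lemma \ref{eta}(b) give (a).

For (b), assume $\norm{f}_{BMO_{\L,X}}\leq1$ and put $u(t)=\P_tf(x)$. By Lemma \ref{eta}(a),
$$\norm{u''(2t)-u''(3t)}_X\leq Ct^{-2}\,\P_t\big(\norm{f-\P_tf}_X\big)(x)\leq Ct^{-2}.$$
For almost every $x$ the resulting bound holds for all rational $t$, hence for all $t$. The same Lemma gives $\norm{u''(t)}_X\leq Ct^{-1}\P_1\norm{f}_X(x)\to0$ as $t\to\infty$. Summing along a geometric progression of ratio $3/2$ we obtain $\norm{u''(t)}_X\leq Ct^{-2}$. Therefore $t\norm{u'(t)-u'(t+r)}_X\leq Cr/t$, and (b) follows.
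\end{proof}

\begin{lem}\label{loc}
Suppose that $\M<\infty$. Let $f$ be admissible and let $r>0$.
\begin{itemize}
\item[(a)] $\norm{P_r\big((\gloc f)^2\big)}_\infty\leq C\M^2\norm{P_r\big(\norm{f}_X^2\big)}_\infty$.
\item[(b)] If $\norm{f}_X\leq P_r\phi$ with $0\leq\phi\in L^1$, then $\norm{\gloc f}_1\leq C\M\norm{\phi}_1$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\phi\in L^1$ strictly positive and put $w=P_r\phi$. Then $w>0$ a.e., because $P_t\phi$ vanishes on $\set{w=0}$ for all $t$, while $P_t\phi\to\phi$ in $L^1$ as $t\to0$. By Lemma \ref{eta}(c),
$$\T_sw\leq T_sw=\int_s^\infty\eta_r(u-s)\,T_u\phi\,du\leq e^{3s/r^2}w.$$
For scalar $h$ we have $\abs{\T_sh}^2\leq\T_s(h^2)$ and $\abs{\T_sh}^2\leq(\T_sw)\,\T_s(h^2/w)$. By symmetry, it follows that $S_s=e^{-2s/r^2}\T_s$ is a semigroup of positive contractions on both spaces $L^2(w^{\pm1}d\mu)$. It is weakly continuous at $0$, as one sees by testing on bounded functions supported in sets of finite measure where $w$ and $1/w$ are bounded. Thus it is strongly continuous, and Theorem \ref{XuThm} gives
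\begin{equation}\label{weighted}
\int(g^Sf)^2w^{\pm1}\,d\mu\leq C\M^2\int\norm{f}_X^2w^{\pm1}\,d\mu.
\end{equation}
Since $\abs{t\partial_t\eta_t(s)}\leq Cts^{-3/2}$, Minkowski's inequality also yields
\begin{equation}\label{compare}
\gloc f\leq g^Sf+CR\norm{f}_X,\qquad R=\frac14\int_0^\infty rs^{-3/2}\min(1,s/r^2)\,T_s\,ds.
\end{equation}
The operator $R$ is an average of the operators $T_s$. Therefore
$$\int\phi\,P_r\big((\gloc f)^2\big)\,d\mu=\int(\gloc f)^2w\,d\mu\leq C\int(\M^2\phi+R\phi)\,P_r\big(\norm{f}_X^2\big)\,d\mu.$$
As $\phi$ is arbitrary, this proves (a).

In (b) we may enlarge $\phi$ slightly so that it is strictly positive. By \eqref{weighted},
$$\norm{g^Sf}_1\leq\Big(\int(g^Sf)^2w^{-1}\,d\mu\Big)^{1/2}\norm{w}_1^{1/2}\leq C\M\norm{w}_1\leq C\M\norm{\phi}_1.$$
Now use \eqref{compare}.
\end{proof}

The next Lemma is a vector-valued form of the filling scheme of Chacon and Ornstein \cite{CO}, see also \cite{Rost}. It plays the role of the dominated decomposition of \cite{BHV}.

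\begin{lem}\label{filling}
Let $X$ be any Banach space and let $Q$ be a positive operator on $L^1$ of norm less than $1$. Given $f\in L^1_X$ and $\alpha>0$, there are $h,u\in L^1_X$ such that $f=h+u-Qu$ and
$$\norm{h}_\infty\leq\alpha,\qquad\norm{h}_1\leq\norm{f}_1,\qquad\mu\set{Q\norm{u}_X>\alpha}\leq\norm{f}_1/\alpha.$$
\end{lem}

\begin{proof}
Start with $f_0=f$, $\phi_0=\norm{f}_X$ and $c_0=\alpha$. With the convention $0/0=0$, define
$$r_n=(\phi_n-c_n)^+,\quad u_n=\frac{r_n}{\phi_n}f_n,\quad c_{n+1}=(c_n-\phi_n)^+,\quad\phi_{n+1}=Qr_n,\quad f_{n+1}=Qu_n.$$
By induction, $\norm{f_n}_X\leq\phi_n$, $\norm{u_n}_X\leq r_n\leq\phi_n$ and $\norm{f_n-u_n}_X\leq\phi_n-r_n=c_n-c_{n+1}$. The norms $\norm{\phi_n}_1$ decay geometrically. So $u=\sum u_n$ and $h=\sum(f_n-u_n)$ converge in $L^1_X$, and $h+u=f+Qu$.

Put $H=\sum(\phi_n-r_n)=\alpha-\lim c_n$. Then $\norm{h}_X\leq H\leq\alpha$ and
$$\norm{H}_1\leq\sum_{n\geq0}\big(\norm{\phi_n}_1-\norm{\phi_{n+1}}_1\big)=\norm{f}_1.$$
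At a point where $H<\alpha$, all the $c_n$ are positive, so all the $r_n$ vanish. There $Q\norm{u}_X\leq\sum_{n\geq1}\phi_n\leq H<\alpha$. The remaining set $\set{H=\alpha}$ has measure at most $\norm{f}_1/\alpha$.
\end{proof}

\begin{thm}\label{weak}
Let $S_s$ be a strongly continuous semigroup of positive contractions on the $L^1$ space of any $\sigma$-finite measure $\mu$, which also contracts the $L^\infty$ norm. If $\M<\infty$, then
$$\lambda\,\mu\set{g^Sf>\lambda}\leq C\M\norm{f}_1,\qquad f\in L^1_X,\ \lambda>0.$$
\end{thm}

\begin{proof}
Suppose first that $S_s$ has norm at most $e^{-\kappa s}$ on $L^1$, for some $\kappa>0$. Fix $r>0$. We apply Lemma \ref{filling} to $Q=\int_0^\infty\eta_r(s)S_s\,ds$. The proof of Lemma \ref{glob}(a) uses only positivity and the semigroup law, so there is an absolute constant $C_0$ with
$$\gglob^Sf\leq g^Sh+C_0\,Q\norm{u}_X.$$
Choose $\alpha=\lambda/(2C_0\M)$, so that $C_0\alpha\leq\lambda/2$. By interpolation $S_s$ is a strongly continuous contraction semigroup on $L^2$. Since $\norm{h}_2^2\leq\alpha\norm{f}_1$, Theorem \ref{XuThm} gives
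$$\mu\set{\gglob^Sf>\lambda}\leq\frac{C\M^2\alpha}{\lambda^2}\norm{f}_1+\frac{\norm{f}_1}{\alpha}\leq\frac{C\M}{\lambda}\norm{f}_1.$$
Let $r\to0$ and use monotone convergence.

In general we apply this to $e^{-\kappa s}S_s$. As $\kappa\to0$, the time derivatives of the subordinated semigroups converge pointwise, by dominated convergence in \eqref{sub}. Fatou's lemma ends the proof.
\end{proof}

We turn to the lower bounds. From now on $A$ denotes a set with $0<\mu(A)<\infty$.

\begin{lem}\label{spectral}
For every $\delta>0$ there are $t\in(0,\delta)$ and $\phi\in L^2$, vanishing off $A$, such that $\langle D_t\phi,\phi\rangle>\frac18\norm{\phi}_2^2$.
\end{lem}

\begin{proof}
Suppose not. Then, for $t<\delta$, the operator $D_t^{1/2}\chi_A$ and its adjoint $\chi_AD_t^{1/2}$ have norm at most $8^{-1/2}$. Since $\mu$ has no atoms, there is a Rademacher sequence $\sigma_n$ on $A$. Thus $\abs{\sigma_n}=\chi_A$ and $\sigma_n\to0$ weakly. Put $\Gamma_n=\int_0^\delta\abs{D_t\sigma_n}^2\frac{dt}{t}$. As $\int_0^\infty(e^{-t}-e^{-2t})\frac{dt}{t}=\log2$, the spectral theorem gives
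\begin{equation}\label{small}
\int_A\Gamma_n\,d\mu\leq\frac18\int_0^\delta\langle D_t\sigma_n,\sigma_n\rangle\,\frac{dt}{t}\leq\frac{\log2}{8}\,\mu(A).
\end{equation}
We shall contradict this by showing that the mass of $\Gamma_n$ concentrates on $A$.

Fix $a>0$ and let $\theta=\P_a\chi_A$, so that $0\leq\theta\leq1$. By Lemma \ref{compact}, $\norm{\P_t\sigma_n}_2\to0$ for each $t$. Hence the spectral measures of the $\sigma_n$ escape to infinity. Since $\int_0^\infty(e^{-t}-e^{-2t})^2\frac{dt}{t}=\log\frac98$, it follows that $\big(\int_0^\delta D_t^2\frac{dt}{t}-\log\frac98\big)\sigma_n\to0$ in $L^2$. Therefore
\begin{equation}\label{limit}
\int_0^\delta\langle D_t\sigma_n,D_t(\theta\sigma_n)\rangle\,\frac{dt}{t}\longrightarrow\log\frac98\int_A\theta\,d\mu.
\end{equation}
By the Cauchy--Schwarz inequality and symmetry,
\begin{align*}
\norm{\P_t(\theta\sigma_n)-\theta\P_t\sigma_n}_2^2&\leq\iint p_t(x,y)\abs{\theta(x)-\theta(y)}^2d\mu(x)\,d\mu(y)\\
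&\leq2\langle\theta-\P_t\theta,\theta\rangle\leq2t\langle\sqrt{\L}\,\theta,\theta\rangle.
\end{align*}
So $\norm{D_t(\theta\sigma_n)-\theta D_t\sigma_n}_2=O(\sqrt t)$, uniformly in $n$. Also, $\norm{D_t\sigma_n}_2$ is bounded and tends to $0$ for each $t$. By dominated convergence we may replace $D_t(\theta\sigma_n)$ by $\theta D_t\sigma_n$ in \eqref{limit}. That is, $\int\theta\Gamma_n\,d\mu\to\log\frac98\int_A\theta\,d\mu$.

By \eqref{step}, $\Gamma_n\leq(g^{\L,2}\sigma_n)^2$. The scalar case of Theorem \ref{XuThm}, with $p=4$, then gives $\norm{\Gamma_n}_2\leq C\mu(A)^{1/2}$. Using \eqref{small} we arrive at
$$\log\frac98\int_A\theta\,d\mu\leq\frac{\log2}{8}\,\mu(A)+C\mu(A)^{1/2}\norm{\theta-\chi_A}_2.$$
Letting $a\to0$ we get $(9/8)^8\leq2$, which is false.
\end{proof}

Next we turn this $L^2$ information into pointwise information about a bounded function. The first step is a level set argument of the kind used for the converse of the expander mixing lemma \cite{BL}.

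\begin{lem}\label{variational}
There is an absolute constant $c_1>0$ with the following property. For every $A$ and every $\delta>0$ there are $t\in(0,\delta)$, a set $B\subset A$ of positive measure and a function $\psi$ such that $\abs{\psi}\leq\chi_B$ and $\abs{D_t\psi}\geq c_1$ a.e. on $B$.
\end{lem}

\begin{proof}
Take $t$ and $\phi$ from Lemma \ref{spectral} and let $\kappa=24^{-2}$. Consider
$$\Phi(\psi)=\langle D_t\psi,\psi\rangle-\kappa\norm{\psi}_1,\qquad\abs{\psi}\leq\chi_A.$$
We claim that $\Phi$ takes a positive value. Suppose that $\Phi\leq0$. Write $\phi=\int_0^\infty\psi_a\,da$ with $\psi_a=\chi_{\set{\abs{\phi}>a}}\operatorname{sgn}\phi$, and let $m(a)=\mu\set{\abs{\phi}>a}$. For $a<b$ we have
$$\abs{\langle D_t\psi_a,\psi_b\rangle}\leq\min\big(2m(b),\kappa m(a)\big).$$
The first bound holds because $\norm{D_t\psi_a}_\infty\leq2$. The second follows from $\Phi\leq0$ and the Cauchy--Schwarz inequality for the form of $D_t$. Use the first bound when $a<b/24$ and the second otherwise. Since $\int_0^\infty a\,m(a)\,da=\frac12\norm{\phi}_2^2$,
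$$\langle D_t\phi,\phi\rangle=2\iint_{a<b}\langle D_t\psi_a,\psi_b\rangle\,da\,db\leq\Big(\frac{2}{24}+24\kappa\Big)\norm{\phi}_2^2=\frac18\norm{\phi}_2^2.$$
This contradiction proves the claim.

The domain of $\Phi$ is weakly sequentially compact in $L^2$. By Lemma \ref{compact}, $\Phi$ is weakly sequentially upper semicontinuous. So it attains its maximum at some $\psi\neq0$. Let $B=\set{\psi\neq0}$. For $Z\subset B$, compare $\psi$ with $\psi-s\psi\chi_Z$ and let $s\to0^+$. We obtain
$$2\int_Z\psi\,D_t\psi\,d\mu\geq\kappa\int_Z\abs{\psi}\,d\mu.$$
As $Z$ is arbitrary, $\abs{D_t\psi}\geq\kappa/2$ a.e. on $B$.
\end{proof}

\begin{lem}\label{signs}
There is an absolute constant $c_0>0$ with the following property. For every $A$ and every $\varepsilon\in(0,1)$ there are functions $\sigma_n$ and finite sets $I_n\subset(0,1/n)$ such that $\abs{\sigma_n}=\chi_A$, $\int\sigma_n\,d\mu=0$, $\sigma_n\to0$ weakly in $L^2$, and
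$$\mu\Big\{x\in A:\max_{t\in I_n}\abs{D_t\sigma_n(x)}\leq c_0\varepsilon\Big\}\leq\varepsilon\mu(A).$$
\end{lem}

\begin{proof}
Let $\nu$ be the restriction of $\mu/\mu(A)$ to $A$, and fix $n$. Consider a maximal disjoint family of sets $B_i$ as in Lemma \ref{variational}, with times $t_i<1/n$ and functions $\psi_i$. It is countable. It covers $A$ up to a null set, since otherwise the Lemma would apply to the remainder. Keep finitely many $B_i$, of total $\nu$-measure at least $1-\varepsilon/4$, and let $I_n$ be the set of their times.

Let $\xi_i$ be independent random variables, uniform on $[-1,1]$, and put $\varphi_n=\sum_i\xi_i\psi_i$. For almost every $x\in B_i$, and with all the variables but $\xi_i$ fixed, $D_{t_i}\varphi_n(x)$ is uniformly distributed on an interval of length at least $2c_1$. So its modulus is at most $c_1\varepsilon/4$ with probability at most $\varepsilon/4$. By Fubini's theorem we can fix the $\xi_i$ so that
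$$\abs{\varphi_n}\leq\chi_A,\qquad\nu\Big\{\max_{t\in I_n}\abs{D_t\varphi_n}\leq c_1\varepsilon/4\Big\}\leq\varepsilon/2.$$

Passing to a subsequence and relabelling preserves the inclusion $I_n\subset(0,1/n)$. We may thus assume that $\varphi_n\to\varphi$ weakly. Put
$$\widetilde\varphi_n=\tfrac14(\varphi_n-\varphi-m_n\chi_A),\qquad m_n=\int(\varphi_n-\varphi)\,d\nu.$$
These functions have mean zero, tend weakly to $0$ and satisfy $\abs{\widetilde\varphi_n}\leq\chi_A$. By Lemma \ref{maximal}, $\sup_{t<1/n}(\abs{D_t\varphi}+2\abs{D_t\chi_A})\to0$ a.e. After discarding finitely many terms we therefore have
$$\nu\Big\{\max_{t\in I_n}\abs{D_t\widetilde\varphi_n}\leq c_1\varepsilon/20\Big\}\leq3\varepsilon/4.$$

Finally, let $e_1=\chi_A,e_2,\ldots$ be dense in $L^2(A)$. By Lyapunov's convexity theorem there are functions $\sigma_{n,j}$ with $\abs{\sigma_{n,j}}=\chi_A$ and $\langle\sigma_{n,j},e_i\rangle=\langle\widetilde\varphi_n,e_i\rangle$ for $i\leq j$. As $j\to\infty$ they tend weakly to $\widetilde\varphi_n$. By Lemma \ref{compact}, $D_t\sigma_{n,j}\to D_t\widetilde\varphi_n$ in $L^2$ for each of the finitely many $t\in I_n$. We take $\sigma_n=\sigma_{n,j}$ with $j\geq n$ large enough, and $c_0=c_1/40$.
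\end{proof}

A finite martingale $F=(F_k)_{k=0}^N$ is \emph{dyadic} if $F_0$ is constant and its differences have the form $d_k=\varepsilon_kv_k(\varepsilon_1,\ldots,\varepsilon_{k-1})$, with independent symmetric signs $\varepsilon_k$. We write $W_k=(\sum_{j\leq k}\norm{d_j}_X^q)^{1/q}$ and $W=W_N$. The following Lemma combines standard arguments of Burkholder \cite{Burkholder} and Pisier \cite{Pisier}. We include the proof in order to follow the constants.

\begin{lem}\label{martingale}
Let $0<\gamma\leq1$. Suppose that $\Prob(W\leq\Lambda)\geq\gamma$ for every dyadic martingale that starts at $0$ and takes values in the unit ball of $X$. Then $\M\leq C\gamma^{-2}\Lambda$.
\end{lem}

\begin{proof}
A martingale with one step shows that $\Lambda\geq1$. Put $\theta=\gamma/(8\Lambda)$. Let $F$ be any dyadic martingale with $F_0=0$, let $F^*=\max_k\norm{F_k}_X$ and fix $\lambda>0$. Consider an atom of generation $j$ on which $W_{j-1}\leq\lambda<W_j$. Let $\tau$ be the first $k\geq j$ such that $\norm{F_k}_X>\theta\lambda$ or $\norm{d_{k+1}}_X>2\theta\lambda$, with $\tau=N$ if there is none. This is a stopping time, because $\norm{d_{k+1}}_X$ is known at time $k$.

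On the atom, $(F_{k\wedge\tau}-F_j)_{k\geq j}$ is a dyadic martingale bounded by $4\theta\lambda$. Its square function $W'$ is at most $4\theta\lambda\Lambda$ with conditional probability at least $\gamma$. Where $F^*\leq\theta\lambda$ we have $\tau=N$ and $W^q\leq\lambda^q+(2\theta\lambda)^q+(W')^q$. Since $(2\theta)^q+(4\theta\Lambda)^q\leq\gamma$, summing over the atoms gives
$$\Prob\big(W^q>(1+\gamma)\lambda^q\big)\leq(1-\gamma)\,\Prob(W>\lambda)+\Prob(F^*>\theta\lambda).$$
Integration against $d(\lambda^q)$ yields $\frac{\gamma^2}{1+\gamma}\E W^q\leq\theta^{-q}\E(F^*)^q$. By Doob's inequality, and after subtracting $F_0$, inequality \eqref{cotype} holds for all dyadic martingales with the constant $m=C\gamma^{-2}\Lambda$.

To reach general martingales, let $\Psi(x)$ be the infimum of $\E\norm{F_N}_X^q-m^{-q}\E W^q$ over the dyadic martingales with $F_0=x$. Then $0\leq\Psi(x)\leq\norm{x}_X^q$. Joining two martingales by a first step we get
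$$\Psi(x)+m^{-q}\norm{y}_X^q\leq\tfrac12\big(\Psi(x+y)+\Psi(x-y)\big).$$
Being midpoint convex and locally bounded, $\Psi$ is convex and continuous. If $\xi\in L^q_X$ has mean $x$, then
$$\Psi(x)\leq\E\Psi\big(\tfrac{x+\xi}{2}\big)\leq\tfrac12\Psi(x)+\tfrac12\E\Psi(\xi)-(2m)^{-q}\,\E\norm{\xi-x}_X^q.$$
Apply this conditionally to each step of a martingale and add. The result is $\M\leq2m$.
\end{proof}

All the converse implications in Theorem A will come from the next result.

\begin{thm}\label{testing}
Let $U$ be either the identity $I$ or one of the operators $I-\P_r$. Let $K>0$ and $0<\gamma\leq1$. Suppose that
$$\mu\set{x\in A:g(Uf)(x)\leq K}\geq\gamma\,\mu(A)$$
for every simple function $f$ with $\norm{f}_X\leq\chi_A$. Then $\M\leq C\gamma^{-3}K$.
\end{thm}

\begin{proof}
Let $\nu$ be the restriction of $\mu/\mu(A)$ to $A$. Take a dyadic martingale of length $N$ that starts at $0$ and stays in the unit ball. Its coefficients satisfy $\norm{v_k}_X\leq1$. Set
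$$\varepsilon=\gamma/8,\qquad\delta=\min(\gamma/4,K/N),\qquad\Lambda=4K/(c_0\varepsilon).$$
By Lemma \ref{martingale} it suffices to show that $\Prob(W\leq\Lambda)\geq\gamma/2$.

\noindent\textbf{Copying the martingale.} We construct signs $\sigma_1,\ldots,\sigma_N$ on $A$ and finite sets of times $J_1,\ldots,J_N$. Suppose that $\sigma_1,\ldots,\sigma_{k-1}$ have been chosen and split $A$ into $2^{k-1}$ cells $B$ of equal measure. Let $v_B$ be the value of $v_k(\sigma_1,\ldots,\sigma_{k-1})$ on $B$. Lemma \ref{signs}, applied to $B$, gives functions $\sigma_{B,n}$ and sets $I_{B,n}$. For an $n$ to be chosen, put
$$\sigma_k=\sum_B\sigma_{B,n},\qquad d_k=\sum_Bv_B\sigma_{B,n},\qquad J_k=\bigcup_BI_{B,n}.$$
Since $\sigma_{B,n}$ has mean zero, $\sigma_k$ halves each cell. Consider the four errors
\begin{gather*}
\sup_{t<1/n}\norm{D_t(d_1+\cdots+d_{k-1})}_X,\qquad\sum_B\chi_B\sup_{t<1/n}\norm{D_t(d_k-v_B\sigma_{B,n})}_X,\\
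\max_{t\in J_1\cup\cdots\cup J_{k-1}}\norm{D_td_k}_X,\qquad\sup_{t>0}\norm{D_t(I-U)d_k}_X.
\end{gather*}
They tend to $0$ in $\nu$-measure as $n\to\infty$. For the first this follows from Lemma \ref{maximal}. The second is at most $2\sum_B\chi_B\sup_{t<2/n}\P_t\chi_{A\setminus B}$, so the same Lemma applies. For the third we use Lemma \ref{compact}. The fourth vanishes if $U=I$; otherwise we use that $\norm{\P_r\sigma_{B,n}}_2\to0$, together with the maximal inequality. Choose $n$ so that the sum of the four errors is at most $\delta/N$ outside a set of $\nu$-measure at most $\delta/N$. If $k>1$, require also that $2/n<\min J_{k-1}$.

Under $\nu$, the functions $d_1,\ldots,d_N$ have the same joint law as the differences of the given martingale. We therefore regard $W_k$ and $W$ as functions on $A$. The function $f=\sum_kd_k$ is simple and $\norm{f}_X\leq\chi_A$.

\noindent\textbf{Comparing the square functions.} Let $\tau_k$ be the function that equals, on each cell $B$ used at step $k$, the indicator of $\{\max_{t\in I_{B,n}}\abs{D_t\sigma_{B,n}}>c_0\varepsilon\}$. Then $\int_B(1-\tau_k)\,d\nu\leq\varepsilon\nu(B)$. Add the errors of all the steps. Outside a set of $\nu$-measure at most $\delta$, we obtain for every $k$ and every such cell
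$$\norm{D_tUf(x)-v_BD_t\sigma_{B,n}(x)}_X\leq\delta,\qquad x\in B,\ t\in J_k.$$
Intervals $(t,2t)$ with $t$ in different sets $J_k$ are disjoint. So, outside the same set, \eqref{step} gives
\begin{equation}\label{lower}
g(Uf)\geq\Big(\sum_k\max_{t\in J_k}\norm{D_tUf}_X^q\Big)^{1/q}\geq c_0\varepsilon\Big(\sum_k\tau_k\norm{d_k}_X^q\Big)^{1/q}-N\delta.
\end{equation}

Put $a_k=\min(W_k,\Lambda)^q-\min(W_{k-1},\Lambda)^q$. It is constant on each cell used at step $k$. Moreover $0\leq a_k\leq\norm{d_k}_X^q$ and $\sum_ka_k=\min(W,\Lambda)^q$. Hence $\int\sum_k(1-\tau_k)a_k\,d\nu\leq\varepsilon\Lambda^q$, and $\sum_k(1-\tau_k)a_k<\Lambda^q/2$ outside a set of $\nu$-measure at most $2\varepsilon$.

At a point outside both exceptional sets where $W>\Lambda$, we get $\sum_k\tau_k\norm{d_k}_X^q>\Lambda^q/2$. There \eqref{lower} gives $g(Uf)>c_0\varepsilon\Lambda/2-N\delta\geq K$. By the hypothesis, $\nu\set{W\leq\Lambda}\geq\gamma-2\varepsilon-\delta\geq\gamma/2$.
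\end{proof}

\section{Proof of Theorem A}\label{proof}

Recall that (i) means $\M<\infty$. If $f$ is admissible, then so is $G_nf$, since by Lemma \ref{eta}(a) its norm is at most a multiple of $\P_{1/(2n)}\norm{f}_X$. Also $G_n$ commutes with $\P_r$. By monotone convergence,
\begin{equation}\label{BMOid}
\sup_n\norm{G_nf}_{BMO_{\L,E}}=\sup_{r>0}\norm{P_r\big([g(f-\P_rf)]^2\big)}_\infty^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem A]
$(i)\implies(ii)$. In \eqref{BMOid} use $g\leq\gloc+\gglob$. Lemma \ref{loc}(a), applied to $f-\P_rf$, and Lemma \ref{glob}(b) give the bound $C\M\norm{f}_{BMO_{\L,X}}$.

$(i)\implies(iii)$. This is Theorem \ref{XuThm}.

$(i)\implies(iv)$. This is Theorem \ref{weak} with $S_s=\T_s$.

$(i)\implies(v)$. Let $a=b-\P_rb$ be a molecule, with $\norm{b}_X\leq P_r\phi$. By Lemma \ref{glob}(a), $\norm{\gglob a}_1\leq C$. Since $\norm{a}_X\leq P_r(\phi+P_r\phi)$, Lemma \ref{loc}(b) gives $\norm{\gloc a}_1\leq C\M$. Each $t\partial_t\P_t$ is bounded on $L^1_X$, so $g(\sum\lambda_ja_j)\leq\sum\abs{\lambda_j}\,ga_j$ a.e. Thus (v) holds with the bound $C\M$.

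$(iv)\implies(vi)\implies(vii)$. Both implications are immediate.

For the next three implications, fix a set $A_0$ with $0<\mu(A_0)<\infty$. Choose $r$ so small that $A=\set{x\in A_0:P_r\chi_{A_0}(x)\geq1/2}$ has measure at least $\mu(A_0)/2$. With $\phi=2\chi_{A_0}$ we have
\begin{equation}\label{setA}
\chi_A\leq P_r\phi,\qquad\norm{\phi}_1\leq4\mu(A).
\end{equation}
Let $f$ be simple with $\norm{f}_X\leq\chi_A$, and let $K>0$ be a bound for the operator in question.

$(ii)\implies(i)$. We have $\norm{f}_{BMO_{\L,X}}\leq2$. By \eqref{BMOid} and \eqref{setA},
$$\int_A[g(f-\P_rf)]^2\,d\mu\leq\int\phi\,P_r\big([g(f-\P_rf)]^2\big)\,d\mu\leq16K^2\mu(A).$$
So $g(f-\P_rf)\leq8K$ on at least half of $A$. Theorem \ref{testing} gives $\M\leq CK$.

$(iii)$ or $(iv)\implies(i)$. In either case $gf\leq2K$ on at least half of $A$, and Theorem \ref{testing} gives $\M\leq CK$.

$(v)\implies(i)$. By \eqref{setA}, $\norm{f-\P_rf}_{H^1_{\L,X}}\leq4\mu(A)$. Hence $g(f-\P_rf)\leq8K$ on at least half of $A$, and again $\M\leq CK$.

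$(vii)\implies(i)$. Now let $A$ be the set in (vii), with normalized measure $\nu$. Let $Z$ be the closure of the simple functions in $L^\infty_X(A)$. By hypothesis $Z$ is the union of the sets
$$Z_m=\set{f\in Z:\nu\set{gf\leq m}\geq1/m},\qquad m=1,2,\ldots$$
If $f_j\to f$ in $Z$, then $gf\leq\liminf gf_j$, by Lemma \ref{eta}(a) and Fatou's lemma. So $\set{gf\leq m}$ contains $\limsup\set{gf_j\leq m}$, and $Z_m$ is closed. By Baire's theorem some $Z_m$ contains a closed ball, of radius $\varepsilon>0$, whose center $f_0$ is simple. By the scalar case of Theorem \ref{XuThm}, $gf_0<\infty$ a.e. Choose $m'$ with $\nu\set{gf_0>m'}\leq1/(2m)$. For $f$ in the unit ball of $Z$ we have $\varepsilon\,gf\leq g(f_0+\varepsilon f)+gf_0$, and therefore
$$\nu\set{gf\leq(m+m')/\varepsilon}\geq1/(2m).$$
Theorem \ref{testing} shows that $\M<\infty$.
\end{proof}

\begin{rem}[On the hypotheses]
If $\L=I$, then $gf$ is a constant multiple of $\norm{f}_X$, so (iii) holds for every Banach space. On $[0,1]$ this semigroup has no kernel. On $\mathbb{N}$ it has one, but the measure is atomic. Thus neither standing hypothesis can simply be dropped. The truncations in (ii) are needed as well: for $\L=-\Delta$ and the bounded function $f(x)=\sin\log\abs{x}$, the integral \eqref{defg} diverges at $t=\infty$ for every $x$.
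\end{rem}

\begin{rem}[Reverse H\"older potentials]\label{RH}
Let $\L=-\Delta+V$ be as in \cite{AST}, with critical radius function $\rho$, and take $T_s=e^{s\Delta}$. In this Remark constants may depend on $d$ and $V$. Denote the spaces used in \cite{AST} by $BMO_{\rho,X}$ and $H^1_{\rho,X}$. The first consists of the $BMO$ functions $f$ for which $\norm{f}_X$ has bounded means on the balls $B(x,r)$ with $r\geq\rho(x)$. The second is generated by atoms $a$ with $\norm{a}_X\leq\chi_B/\abs{B}$, $B=B(x_0,r)$, which have mean zero if $r<\rho(x_0)$. We check that, for every Banach space $X$,
\begin{equation}\label{spaces}
H^1_{\rho,X}\subset H^1_{\L,X}\ \text{ continuously},\qquad BMO_{\rho,X}=BMO_{\L,X}\ \text{ with equivalent norms}.
\end{equation}
We use the known facts collected in \cite[Lemmas 2.1--2.4]{AST}. The function $\rho$ is comparable to $\rho(x)$ on the critical ball $B(x,\rho(x))$, and $\rho(y)\leq C(\rho(x)+\abs{x-y})$. There is a covering by critical balls with bounded overlap. After subordination, the heat kernel bounds give, for some $\beta>0$,
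\begin{equation}\label{kernels}
1-\P_t1(x)\leq C\big(t/\rho(x)\big)^\beta,\qquad p_t(x,y)\leq C\big(\rho(x)/t\big)^2P_t(x-y).
\end{equation}

By cutting large atoms along the covering, it is enough to consider atoms with $r\leq\rho_0=\rho(x_0)$. Writing $\P_ta=P_ta-(P_t-\P_t)a$, and using \eqref{kernels} and symmetry, we get
$$\norm{\P_ta}_1\leq C\min\big(r/t+(t/\rho_0)^\beta,(\rho_0/t)^2\big).$$
Hence $\sum_{k\geq0}\norm{\P_{t_k}a}_1\leq C$ for $t_k=(3/2)^kr/2$. Also $\norm{a}_X\leq CP_r(\chi_B/\abs{B})$. The inclusion in \eqref{spaces} now follows by letting $m\to\infty$ in
\begin{equation}\label{molecules}
a=(I-\P_r)a+\sum_{k<m}(I-\P_{t_k})\P_{t_k}(\P_{t_k}a)+\P_{2t_m}a.
\end{equation}

Next let $f\in BMO_{\L,X}$ and pair it with \eqref{molecules}, for an $X^*$-valued atom $a$. The pairing of $f$ with a molecule is at most $\norm{f}_{BMO_{\L,X}}$ in modulus. The contribution of the last term tends to $0$, because $\P_t\norm{f}_X\leq C\rho^2t^{-1}P_1\norm{f}_X$ for $t\geq1$. Thus $\abs{\int\langle f,a\rangle}\leq C\norm{f}_{BMO_{\L,X}}$ for all atoms, which bounds the $BMO_{\rho,X}$ norm of $f$.

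Conversely, let $\norm{f}_{BMO_{\rho,X}}\leq1$. The John--Nirenberg inequality gives $P_r(\norm{f-P_rf}_X^2)\leq C$ and $P_r(\norm{f}_X^2)\leq C(1+\log^+(\rho/r))^2$. The kernel of $P_r-\P_r$ is nonnegative, so \eqref{kernels} yields
$$\norm{P_rf-\P_rf}_X^2\leq(1-\P_r1)\,P_r\big(\norm{f}_X^2\big)\leq C.$$
This proves \eqref{spaces}.

Consequently our (v) implies the Hardy space statement of \cite{AST}. Our (ii) shows that the functions $\norm{G_nf}_E$ are bounded in the scalar space $BMO_\rho$. They increase to $gf$, so $g$ maps $BMO_{\rho,X}$ into $BMO_\rho$, which is statement (ii) of \cite{AST}. Each of these two statements implies (vii), with $A$ a critical ball. Thus Theorem A of \cite{AST} follows from ours.
\end{rem}

\end{document}
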